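# Inclusive Multi-jet Production at the LHC: Exact Azimuthal Sum Rules in Multi-Regge Kinematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratios of cosine correlations among three or four tagged jets have been proposed as BFKL observables with little sensitivity to higher orders. Here we construct hadronic-level ratios, for three or more jets, from which the gluon Green functions drop out exactly. They compare sine and cosine moments inside a finite transverse-momentum window of a central jet, and the simplest ones equal integers. Their values are the same for any Green functions, forward jet vertices, parton distributions, rapidity distances and collider energy. Only the emission vertex of that jet is taken at leading order, and we show that the sum rules characterise this vertex. We classify all such relations and prove that none involves cosines alone. We also obtain the leading-logarithmic cosine ratios in closed form at large rapidity distance, for any number of jets.

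## 1 Introduction

Jets widely separated in rapidity give access to the high energy limit of QCD. The large logarithms of this limit are resummed by the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation at leading (LL) [1] and next-to-leading (NLL) [2] accuracy. The best studied final state is that of Mueller-Navelet dijets [3], whose azimuthal decorrelation reflects the radiation between them [4]. Since the corrections to the BFKL Green function are large, one looks for observables in which they tend to cancel. Ratios of azimuthal harmonics, which do not involve the zero conformal spin, were introduced for this purpose in Ref. [5].

The idea was carried over to three jets in Ref. [6] and to four jets in Ref. [7]. Caporale, Celiberto, Chachamis, Gordo Gómez and Sabio Vera [8] then computed the hadronic-level ratios

$$
R^{MNL}_{PQR}=\frac{\langle\cos M\phi_1\,\cos N\phi_2\,\cos L\phi_3\rangle}{\langle\cos P\phi_1\,\cos Q\phi_2\,\cos R\phi_3\rangle}\tag{1}
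$$

numerically at LL accuracy. Here $\phi_i$ are the azimuthal differences between neighbouring jets, measured from the back-to-back position. Some of these ratios vary strongly with the rapidity distance $Y$ between the outer jets, with the cuts and with the collider energy. The definition extends to more jets [9]. The most accurate study we know of treats three jets with NLL Green functions and leading-order vertices [10]. For a jet halfway between the outer two, it finds corrections from about 1% to 20%. In all these works the cancellation of higher orders is approximate.

We show that the Green functions can be made to cancel exactly. For example, take the first set of cuts of Ref. [8], where one central jet has $20<k_1<35$ (in GeV). If $M=1$ or $N=1$, then for every $L$

$$
\frac{\big\langle k_1^2\,(55-2k_1)\,\sin M\phi_1\,\sin N\phi_2\,\cos L\phi_3\big\rangle}{\big\langle k_1(k_1-20)(35-k_1)\,\cos M\phi_1\,\cos N\phi_2\,\cos L\phi_3\big\rangle}=MN .\tag{2}
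$$

Within the factorised description used in Refs. [6–10], this holds at every $Y$, at 7 and 13 TeV, and with Green functions of any logarithmic accuracy.

Two ingredients come from elsewhere. The coordinate-space form of gluon emission from a BFKL ladder is standard [11]. In weak gravitational lensing, the fact that two shear correlation functions are Hankel transforms of one spectrum is used to separate E- and B-modes [12], and a complete finite-interval version of that method is known [13]. Our observation is that multi-jet harmonics have an analogous structure at each central jet. To our knowledge, the resulting relations have not been noted before.

The next section derives the sum rules, classifies them and relates them to the emission vertex. It then returns to the ratios (1) and solves them at large $Y$. A Summary and Outlook closes the paper.

## 2 Hadronic level inclusive multi-jet production in multi-Regge kinematics

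We consider

$$
p+p\to \mathrm{jet}(k_A)+\mathrm{jet}(k_1)+\dots+\mathrm{jet}(k_n)+\mathrm{jet}(k_B)+\text{minijets},\tag{3}
$$

with $n\ge1$ central jets, ordered in rapidity. The jet azimuths are $\vartheta_0=\vartheta_A,\ \vartheta_1,\dots,\vartheta_n,\ \vartheta_{n+1}=\vartheta_B$. The factorised cross section is

$$
d\sigma=d\mu\,\prod_{j=0}^{n+1}d\vartheta_j\,\prod_{j=1}^{n}\frac{dk_j}{k_j}\int\prod_{j=1}^n d^2\vec q_j\;\prod_{i=1}^{n+1}G_i\big(\vec q^{\,\prime}_{i-1},\vec q_i\big),\tag{4}
$$

where $\vec q^{\,\prime}_j=\vec q_j+\vec k_j$, $\vec q^{\,\prime}_0=\vec k_A$ and $\vec q_{n+1}=-\vec k_B$. The positive measure $d\mu$ runs over the moduli $k_A,k_B$ and all rapidities. It contains the parton distributions, the couplings and the cuts on these variables. The factor $d\vartheta_j\,dk_j/k_j=d^2\vec k_j/k_j^2$ comes from the squared Lipatov vertex.

For $n=2$ and LL Green functions $G_i$, Eq. (4) is the cross section of Ref. [8]. All our jet momenta are outgoing. The opposite convention for $\vec k_B$ multiplies a four-jet moment by $(-1)^L$ and has no effect on the sum rules.

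We assume only the following:

1. Each $G_i$ is real and invariant under a common rotation or reflection of its two arguments.
2. The central momenta $\vec k_j$ enter only where Eq. (4) shows them.
3. Eq. (4) converges absolutely when each $k_j$ is restricted to a window $0<k_j^{\min}\le k_j\le k_j^{\max}<\infty$.

The $G_i$ may therefore contain NLL or higher corrections, running coupling, collinear resummation, an infrared model or a fixed jet veto. Higher-order forward jet vertices can be absorbed in $G_1$ and $G_{n+1}$. Scales may depend on $k_A$ and $k_B$, as in Ref. [10].

Let $\phi_i=\vartheta_{i-1}-\vartheta_i-\pi$ and $\langle O\rangle=\int d\sigma\,O$; the normalisation cancels in ratios. By a *weight* $w_j(k_j)$ we mean a real function of bounded variation that vanishes outside the $j$-th window. For a string $\mathbf M=(M_1,\dots,M_{n+1})$ of positive integers, the cosine moments are

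$$
C_{\mathbf M}=\Big\langle\prod_{j=1}^n w_j(k_j)\prod_{i=1}^{n+1}\cos M_i\phi_i\Big\rangle .\tag{5}
$$

Sharp cuts correspond to $w_j=1$ in the window, and then $R^{MNL}_{PQR}=C_{MNL}/C_{PQR}$.

**Angular integrations.** Let $\theta_j$ and $\theta'_j$ be the azimuths of $\vec q_j$ and $\vec q^{\,\prime}_j$, and define

$$
\alpha_j=\theta_j-\vartheta_j-\pi,\qquad \beta_j=\vartheta_j-\theta_j',\qquad \gamma_j=\theta_j'-\theta_j,\qquad \delta_i=\theta'_{i-1}-\theta_i .
$$

Then $\phi_i=\beta_{i-1}+\delta_i+\alpha_i$, with $\beta_0=\alpha_{n+1}=0$. Momentum conservation at a central vertex reads

$$
k\,e^{i\alpha}=q-q'e^{-i\gamma},\qquad k\,e^{i\beta}=q'-q\,e^{-i\gamma}.\tag{6}
$$

At fixed $q$ and $q'$, the modulus $k$ is thus an even function of $\gamma$, while $\alpha$ and $\beta$ are odd.

In Eq. (4) we replace $d^2\vec k_j$ by $d^2\vec q^{\,\prime}_j$ and take $\vartheta_A$, the $\delta_i$ and the $\gamma_j$ as independent angles. The Jacobian is one. For $m_i=\pm M_i$ we have

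$$
\sum_i m_i\phi_i=\sum_i m_i\delta_i+\sum_j\,(m_j\alpha_j+m_{j+1}\beta_j),
$$

so the angular integrals of $\exp(i\sum m_i\phi_i)$ factorise. By assumption 1, the $\delta_i$ integral gives $\hat G_{i,M_i}=\int_0^{2\pi} d\delta\,\cos(M_i\delta)\,G_i$, whatever the sign of $m_i$. With $\sigma_j=\operatorname{sign}(m_jm_{j+1})$, we obtain

$$
\Big\langle\prod_j w_j(k_j)\,\cos\Big(\sum_i m_i\phi_i\Big)\Big\rangle=\int d\rho_{\mathbf M}\,\prod_{j=1}^n T_j^{\sigma_j}[w_j](q_j,q_j'),\tag{7}
$$

where $d\rho_{\mathbf M}=(2\pi)^{n+1}d\mu\,\prod_j q_j\,dq_j\,q_j'\,dq_j'\,\prod_i\hat G_{i,M_i}$. At a given vertex we write $M=M_j$, $N=M_{j+1}$ and drop the label $j$:

$$
T^{\pm}[w](q,q')=\int_0^{2\pi}\frac{d\gamma}{2\pi}\,\frac{w(k)}{k^2}\,\cos(M\alpha\pm N\beta).\tag{8}
$$

All the Green functions and parton distributions are in $d\rho_{\mathbf M}$, and this measure does not depend on the signs $\sigma_j$. Any identity between $T^+$ and $T^-$ is therefore an identity between measurable moments.

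**The vertex in coordinate space.** For integers $m,m'$,

$$
e^{i(m\alpha+m'\beta)}=(-1)^m\,e^{im\theta}\,e^{i(m'-m)\vartheta}\,e^{-im'\theta'} .
$$

We replace the average over $\gamma$ by averages over $\theta$ and $\theta'$, and insert $1=(2\pi)^{-2}\int d^2\vec k\,d^2\vec r\;e^{i\vec r\cdot(\vec q+\vec k-\vec q^{\,\prime})}$. The three azimuthal integrals are done with $\int_0^{2\pi}d\theta\,e^{im\theta+ix\cos\theta}=2\pi i^mJ_m(x)$. The powers of $i$ cancel, leaving

$$
\int\frac{d\gamma}{2\pi}\frac{w(k)}{k^2}e^{i(m\alpha+m'\beta)}=(-1)^m\!\int_0^\infty\! r\,dr\,J_m(qr)J_{m'}(q'r)\int\frac{dk}{k}\,w(k)\,J_{m'-m}(kr).
$$

For smooth $w$ this is ordinary Fourier inversion. For a general weight, integration by parts with $\int_x^\infty J_c=O(x^{-1/2})$ shows that the $k$ integral is $O(r^{-3/2})$. The bound is uniform over mollifications of $w$, so dominated convergence extends the formula to all weights. It also shows that $T^\pm[w]$ is continuous for $q,q'>0$.

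Put $a=|M-N|$, $\ell=\min(M,N)$ and $b=M+N=a+2\ell$. Using $J_{-m}=(-1)^mJ_m$, we find

$$
T^\pm[w](q,q')=\int_0^\infty r\,dr\,J_M(qr)\,J_N(q'r)\,W^\pm[w](r),\tag{9}
$$

$$
W^+[w](r)=(-1)^\ell\int\frac{dk}{k}\,w(k)\,J_a(kr),\qquad W^-[w](r)=\int\frac{dk}{k}\,w(k)\,J_b(kr).\tag{10}
$$

**The sum rules.** We now find all pairs of weights for which $T^+[w_+]=T^-[w_-]$ at every $q,q'$. This condition is equivalent to $W^+[w_+]=W^-[w_-]$. One direction is immediate from Eq. (9). For the other, fix $q'$. The function $J_N(q'r)\,(W^+[w_+]-W^-[w_-])$ is in $L^2(r\,dr)$ and its Hankel transform of order $M$ vanishes. It is therefore zero, and the zeros of $J_N$ are isolated.

Next we take Mellin transforms in $r$, using Weber's integral [14]

$$
\int_0^\infty dx\,x^{z-1}J_c(x)=2^{z-1}\,\frac{\Gamma\big(\frac{c+z}{2}\big)}{\Gamma\big(1+\frac{c-z}{2}\big)},\qquad -c<\operatorname{Re}z<\tfrac32 .\tag{11}
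$$

For $0<\operatorname{Re}z<1/2$ the double integrals converge absolutely. The ratio of Eq. (11) at $c=b$ to its value at $c=a$ is $(-1)^\ell\,\mathcal P_+(z)/\mathcal P_-(z)$, where

$$
\mathcal P_+(z)=\prod_{i=0}^{\ell-1}(z+a+2i),\qquad \mathcal P_-(z)=\prod_{i=1}^{\ell}(z-a-2i).\tag{12}
$$

With $\hat w(z)=\int dk\,k^{-z-1}w(k)$, the condition becomes $\mathcal P_-\hat w_+=\mathcal P_+\hat w_-$. The operator $D=k\,d/dk$ acts on $\hat w$ as multiplication by $z$. The condition is thus the following identity of distributions:

$$
\mathcal P_-(D)\,w_+=\mathcal P_+(D)\,w_- .\tag{13}
$$

Call $u$ a *test function* if $u\in C^{\ell-1}(0,\infty)$, $u$ vanishes outside the window, and $D^\ell u$ is a weight. An example is $[(k-k^{\min})(k^{\max}-k)]^\ell$ inside the window. Every test function gives a solution of Eq. (13):

$$
w_+=\mathcal P_+(D)\,u,\qquad w_-=\mathcal P_-(D)\,u .\tag{14}
$$

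There are no other solutions. The polynomials $\mathcal P_\pm$ have no common root, so $A\mathcal P_++B\mathcal P_-=1$ for some polynomials $A$ and $B$. Given a solution of Eq. (13), the distribution $u=A(D)w_++B(D)w_-$ is supported in the window and satisfies Eq. (14). The first relation in Eq. (14) is an ordinary differential equation of order $\ell$ in $\ln k$, with constant coefficients and a source of bounded variation. Hence $u$ is a test function.

Inserting Eq. (14) in Eq. (7) gives our main result. *Choose a central jet $j$, a test function $u$ for it, nonzero integers $m_i$ with $m_j=M>0$ and $m_{j+1}=N>0$, and any product $F$ of weights for the other central jets. Then, under assumptions 1–3,*

$$
\boxed{\;\Big\langle F\,[\mathcal P_+(D)u](k_j)\cos\Big(\sum_{i\le j}m_i\phi_i+\sum_{i>j}m_i\phi_i\Big)\Big\rangle=\Big\langle F\,[\mathcal P_-(D)u](k_j)\cos\Big(\sum_{i\le j}m_i\phi_i-\sum_{i>j}m_i\phi_i\Big)\Big\rangle\;}\tag{15}
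$$

Both sides use only events inside the experimental windows, and no limit in $Y$ has been taken.

**Four jets.** Averaging Eq. (7) over the signs of the $m_i$ shows that a product of cosines carries $\frac12(T^++T^-)$ at each vertex. Changing the two cosines adjacent to a jet into sines replaces that factor by $\frac12(T^--T^+)$.

For $\ell=1$ we have $w_+=(D+a)u$, $w_-=(D-a-2)u$ and $a+1=MN$. The identity $T^+[w_+]=T^-[w_-]$ then reads

$$
(T^--T^+)[\tilde u]=MN\,(T^++T^-)[u],\qquad \tilde u\equiv Du-u .\tag{16}
$$

We abbreviate

$$
\mathcal C=\cos M\phi_1\cos N\phi_2\cos L\phi_3,\qquad \mathcal S=\sin M\phi_1\sin N\phi_2\cos L\phi_3,
$$

and leave the cut on the other central jet implicit. Eq. (16) gives

$$
\big\langle\tilde u(k_1)\,\mathcal S\big\rangle=MN\,\big\langle u(k_1)\,\mathcal C\big\rangle\qquad\text{if }\min(M,N)=1 .\tag{17}
$$

The choice $u=k(k-k^{\min})(k^{\max}-k)$ has $\tilde u=k^2(k^{\min}+k^{\max}-2k)$, which proves Eq. (2). In the same way, the second vertex gives

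$$
\big\langle\tilde u(k_2)\cos M\phi_1\sin N\phi_2\sin L\phi_3\big\rangle=NL\,\big\langle u(k_2)\,\mathcal C\big\rangle\qquad\text{if }\min(N,L)=1 .\tag{18}
$$

The first case with $\ell=2$ is $M=N=2$, for which Eq. (15) yields $\langle[(D^2-2D+4)u]\,\mathcal S\rangle=4\,\langle\tilde u\,\mathcal C\rangle$.

Let $c(k)$ and $s(k)$ be the densities of $\langle\mathcal C\rangle$ and $\langle\mathcal S\rangle$ in $\ln k_1$. Since the window and $u$ are arbitrary, Eq. (17) is equivalent to $MN\,c=-(1+D)s$. In particular $s$ is continuous, and with sharp cuts

$$
MN\,C_{MNL}=s(k_1^{\min})-s(k_1^{\max})-\langle\mathcal S\rangle .\tag{19}
$$

Every moment used in Ref. [8] has at least one index equal to 1. By Eq. (19) and its analogue for $k_2$, all six ratios studied there are fixed by measurable sine moments, with no Green function as input.

As a check independent of Bessel functions, take three jets with no minijet radiation, $k_A=k_B=1$ and $(M,N)=(2,1)$. The momenta form an isosceles triangle with $\alpha=\beta$ and $k=2\cos\alpha$. Hence $D=-\cot\alpha\,d/d\alpha$ and $d\sigma/d\ln k\propto1/\sin2\alpha$. Up to a common constant, $s=\sin\alpha$ and $c=\cos2\alpha/(2\sin\alpha)$. Indeed $-(1+D)s=\cos2\alpha/\sin\alpha=2c$.

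**Completeness.** Let $O$ be a finite sum of terms $\prod_jw_j(k_j)\cos(\sum_im_i\phi_i)$ with all $m_i\ne0$. Suppose that $\langle O\rangle=0$ for all non-negative $G_i$ obeying assumptions 1–3. We choose

$$
G_i(\vec p,\vec q)=f_i(p)\,\bar f_i(q)\,(1+\cos M_i\delta_i),\tag{20}
$$

with narrow non-negative bump functions $f_i,\bar f_i$. This selects the part $O_{\mathbf M}$ of $O$ with $|m_i|=M_i$, and localises all $q_j,q_j'$ at arbitrary values.

There is one harmonic for each choice of $(\sigma_1,\dots,\sigma_n)$. Thus $O_{\mathbf M}$ belongs to the tensor product, over the central jets, of the spaces of pairs of weights $(w,w')$. Define $\mathcal T_j(w,w')=T_j^+[w]+T_j^-[w']$. By Eq. (7) and continuity, $O_{\mathbf M}$ lies in the kernel of $\mathcal T_1\otimes\dots\otimes\mathcal T_n$.

The kernel of a tensor product of linear maps is spanned by the products in which one factor lies in the kernel of its own map. We showed above that $\ker\mathcal T_j$ consists of the pairs $(\mathcal P_+(D)u,\,-\mathcal P_-(D)u)$. Therefore *the relation $\langle O\rangle=0$ is a linear combination of the sum rules (15).*

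An observable made only of products $\prod_i\cos M_i\phi_i$ has $w=w'$ in every factor. Such a pair lies in $\ker \mathcal T_j$ only if $(\mathcal P_++\mathcal P_-)\hat u=0$, which forces $u=0$. Each $\mathcal T_j$ is thus injective on these pairs, and so is the tensor product. It follows that *no ratio of cosine moments with different index strings is independent of the Green functions, whatever the weights.* The sine moments are necessary.

**What the sum rules test.** Replace the factor $1/k_1^2$ by a general smooth positive vertex $V(q_1,q_1',k_1)$. Eq. (16) holds at each $q,q'$, so we may apply it with $u\,k^2V$ in place of $u$. For $\min(M,N)=1$ this gives

$$
MN\,\langle u\,\mathcal C\rangle=\langle\tilde u\,\mathcal S\rangle+\big\langle u\,\mathcal S\,D\ln(k^2V)\big\rangle ,\tag{21}
$$

where $D$ acts at fixed $q,q'$. If $\langle u\,\mathcal S\rangle\neq0$, we can rearrange this as

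$$
\eta\equiv1+\frac{\langle (Du)\,\mathcal S\rangle-MN\langle u\,\mathcal C\rangle}{\langle u\,\mathcal S\rangle}=-\frac{\langle u\,\mathcal S\,D\ln V\rangle}{\langle u\,\mathcal S\rangle}.\tag{22}
$$

The observable $\eta$ is built from jet momenta only. For $V=U(q,q')\,k^{-\eta_0}$ with any $U$, it equals $\eta_0$. The Lipatov vertex predicts $\eta=2$, while a scalar multiperipheral vertex gives $\eta=0$. The sum rules are thus not kinematic identities.

Conversely, suppose that Eq. (17) holds for $M=N=1$, all $u$ and all Green functions. Localising as in Eq. (20), Eq. (21) implies

$$
\int_0^{2\pi} d\gamma\;u(k)\,k^{-2}\,\sin\alpha\,\sin\beta\;D(k^2V)=0
$$

for all $u,q,q'$. By Eq. (6), $\sin\alpha\sin\beta=qq'\sin^2\gamma/k^2$, which is positive for $\gamma\ne0,\pi$. Hence $D(k^2V)=0$ at all kinematically allowed points in the window. So *the sum rules hold for all Green functions if and only if $V=U(q,q')/k^2$.*

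Three further properties are useful for a measurement.

- **Other vertices.** Eq. (17) survives arbitrary corrections to the other emission vertices that respect rotations and reflections. Everything on one side of the chosen jet, integrated with cosine weights, is again a kernel obeying assumption 1. The problem then reduces to $n=1$.
- **Jet energy scale.** Suppose the measured momentum is $\xi k$, with unchanged direction and with $\xi$ distributed in a compact positive range, independently of the event. Then $u(\xi k)$ is a test function for a rescaled window, and $D$ commutes with the rescaling. A scale offset or a fractional smearing therefore leaves Eq. (15) intact.
- **Multiple scattering.** If the jets come from scatterings with independent uniform azimuthal orientations, a harmonic survives only if it is invariant under a separate rotation of each group of jets. The coefficients of $\vartheta_A,\vartheta_1,\vartheta_2,\vartheta_B$ in $\sum m_i\phi_i$ are $m_1,\ m_2-m_1,\ m_3-m_2,\ -m_3$. No proper nonempty subset of them sums to zero if $M,N,L$ are distinct and none is the sum of the other two. For $(M,N,L)=(2,1,4)$, for instance, uncorrelated double parton scattering and pile-up contribute to neither side of Eqs. (17) and (18).

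**The cosine ratios at LL accuracy.** Eq. (9) also allows an analytic treatment of the original observables. We take fixed coupling $\bar\alpha_s=N_c\alpha_s/\pi$ and equal rapidity gaps, and set $\tau=\bar\alpha_sY/(n+1)$. The LL Green function [1] has $\hat G_M(p,q)=g_M(\ln (p/q))/(pq)$, with

$$
g_M(t)=\int_{-\infty}^\infty\frac{d\nu}{\pi}\,e^{2i\nu t+\tau\chi_M(\nu)},\qquad \chi_M(\nu)=2\psi(1)-2\operatorname{Re}\psi\Big(\frac{M+1}2+i\nu\Big).\tag{23}
$$

By Eq. (11), the Hankel transform of order $M$ maps $q^{-1-2i\nu}$ to $\Phi_M(\nu)\,r^{-1+2i\nu}$, where

$$
\Phi_M(\nu)=2^{-2i\nu}\,\frac{\Gamma\big(\frac{M+1}{2}-i\nu\big)}{\Gamma\big(\frac{M+1}{2}+i\nu\big)} .
$$

We insert Eq. (9) in Eq. (7). An inner Green function is transformed on both sides. It keeps its form, because $\Phi_M(\nu)\Phi_M(-\nu)=1$ and $\chi_M$ is even. An outer Green function is transformed on one side. It becomes the function $e_M(t)$, defined as $g_M(t)$ with an extra factor $\Phi_M(\nu)$ in the integrand. With $t_j=\ln r_j$ and $W_j(t)=\frac12(W^++W^-)[w_j](e^t)$, we get

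$$
\begin{aligned}
C_{\mathbf M}=(2\pi)^{n+1}\int\frac{d\mu}{k_Ak_B}\int d^nt\;&e_{M_1}(t_1+\ln k_A)\,W_1(t_1)\,g_{M_2}(t_1-t_2)\,W_2(t_2)\cdots\\
&\cdots W_n(t_n)\,e_{M_{n+1}}(t_n+\ln k_B).
\end{aligned}\tag{24}
$$

Since $e^{\tau\chi_M}=O(|\nu|^{-2\tau})$, the outer functions are square integrable for $\tau>1/4$. In that range these steps are justified by the unitarity of the Hankel transform. For four jets, the six integrations over internal momenta, their angles and $k_{1,2}$ in Ref. [8] reduce to two.

Divide $\mathbf M$ into *runs*, meaning maximal blocks of equal consecutive entries. We denote the length of a run by $h$ and its entry by $M$. Assume $\Lambda_j=\int w_j\,dk/k\ne0$, and keep $k_A,k_B$ in fixed windows. The measure $d\mu$ may depend on $Y$, since the collider energy has to grow with it. *As $\tau\to\infty$,*

$$
C_{\mathbf M}=K\prod_{j=1}^n\lambda(M_j,M_{j+1})\prod_{\text{runs}}\frac{e^{h\tau\chi_M(0)}}{h^{3/2}\sqrt{2\pi z_M\tau}}\;\Big[1+O(\tau^{-1/2})\Big],\tag{25}
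$$

*where*

$$
\lambda(M,N)=\begin{cases}(-1)^M,&M=N,\\[2pt] \dfrac{(-1)^{\min(M,N)}}{|M-N|}+\dfrac1{M+N},&M\ne N,\end{cases}\qquad z_M=\sum_{l\ge0}\Big(l+\frac{M+1}2\Big)^{-3},
$$

*and $K=2\pi^{n+1}\prod_j\Lambda_j\int d\mu/(k_Ak_B)$ does not depend on $\mathbf M$.*

To prove this, we first estimate the kernels. With $c_l=l+(M+1)/2$,

$$
\Delta(\nu)\equiv\chi_M(0)-\chi_M(\nu)=\sum_{l\ge0}\frac{2\nu^2}{c_l\,(c_l^2+\nu^2)} .
$$

Thus $\Delta=2z_M\nu^2+O(\nu^4)$, $\Delta'=O(|\nu|)$, and $\Delta\ge\kappa\ln(1+\nu^2)$ for some $\kappa>0$.

Let $f$ be any kernel in Eq. (24), divided by $e^{\tau\chi_M(0)}$. Its Fourier transform is $\tilde f=\Psi\,e^{-\tau\Delta}$, where $|\Psi|=1$, $\Psi(0)=1$ and $\Psi'=O(\ln(2+|\nu|))$, uniformly in $k_{A,B}$. The region $|\nu|>1$ is exponentially small in $\tau$. Rescaling $\nu$ by $\tau^{-1/2}$ in the rest gives

$$
\|\tilde f-e^{-2z_M\tau\nu^2}\|_1=O(\tau^{-1}),\qquad\|\tilde f\|_2=O(\tau^{-1/4}),\qquad\|\tilde f'\|_2=O(\tau^{1/4}).
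$$

Let $\mathcal N$ be the centred Gaussian density of variance $z_M\tau$. Fourier inversion and Carlson's inequality, $\|f\|_1^2\le\text{const}\,\|\tilde f\|_2\|\tilde f'\|_2$, give

$$
\|f-\mathcal N\|_\infty=O(\tau^{-1}),\qquad\|f\|_\infty=O(\tau^{-1/2}),\qquad\|f\|_1=O(1).\tag{26}
$$

We turn to the vertices, using Eqs. (10) and (11). Between two runs, $W_j$ decays exponentially in both directions and has integral $\frac12\Lambda_j\lambda(M_j,M_{j+1})$. Inside a run, $W_j$ equals $\frac12\Lambda_j\lambda(M,M)\,\Theta(-t)$ plus a bounded integrable function.

Now consider one run with its two end points fixed. We bound one of its kernels in the supremum norm and the others in $L^1$. This shows that the run is $O(\tau^{-1/2})$, uniformly in the end points. We make three replacements, each of which costs a further factor $\tau^{-1/2}$:

1. Each $f$ is replaced by $\mathcal N$. The error is bounded by placing the supremum norm on $f-\mathcal N$.
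2. Each vertex inside a run is replaced by its step function. The integrable remainder splits the run into two pieces, each $O(\tau^{-1/2})$.
3. The end points of each run are moved to $t=0$. The Gaussian run is Lipschitz in its end points with constant $O(\|\mathcal N'\|_\infty)=O(\tau^{-1})$, and the vertices between runs have finite first moments.

A run has now become the density $(2\pi hz_M\tau)^{-1/2}$ for an $h$-step Gaussian walk to return to zero, times the conditional probability that it is negative at all intermediate steps. That probability is $1/h$ by the classical cyclic argument [15]. The $h$ cyclic shifts of the increments are equally likely, and only the one that starts at the maximum stays negative. Collecting the factors proves Eq. (25).

Parton distributions and cuts cancel in every ratio of Eq. (25). For four jets, $\tau=\bar\alpha_sY/3$, $\chi_1(0)=0$, $\chi_2(0)=4\ln2-4$ and $z_2=7\zeta(3)-8$. Also $\lambda(1,1)=-1$, $\lambda(2,2)=1$ and $\lambda(1,2)=-2/3$. We set

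$$
\epsilon=e^{-4(1-\ln2)\tau},\qquad X=\frac{\epsilon}{\sqrt{2\pi\,[7\zeta(3)-8]\,\tau}} .
$$

Up to relative corrections $O(\tau^{-1/2})$, the six ratios of Ref. [8] are

$$
\begin{aligned}
R^{111}_{221}&\simeq-\frac{\sqrt{2/3}}{\epsilon X}, &\qquad R^{112}_{111}&\simeq\sqrt{\tfrac32}\,X, &\qquad R^{112}_{211}&\simeq1,\\
R^{212}_{111}&\simeq\frac{4}{\sqrt3}\,X^2, & R^{122}_{221}&\simeq1, & R^{221}_{112}&\simeq-\epsilon .
\end{aligned}\tag{27}
$$

Eq. (25) with $w_1=u\ge0$ also shows that the denominator of Eq. (2) does not vanish identically.

Eq. (27) should not be used at the LHC, where $\tau$ is only about 0.3–0.4. For one set of cuts, Ref. [8] finds that $|R^{112}_{111}|$ and $|R^{212}_{111}|$ grow between $Y=6.5$ and $Y=9$. Eq. (27) shows that this growth is transient, since both tend to zero. Note also that at fixed $Y$ the collider energy enters Eq. (24) only through $d\mu$. The differences between 7 and 13 TeV therefore come from the parton distributions reweighting $k_A$ and $k_B$, and do not measure the distance to the asymptotic regime. The sum rules (15) are unaffected by either issue.

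## 3 Summary & Outlook

We have derived exact azimuthal sum rules for inclusive production of three or more jets in multi-Regge kinematics, at hadronic level and inside finite transverse-momentum windows. In the simplest cases a ratio of a sine moment to a cosine moment equals the integer $MN$. All corrections to the Green functions and forward jet vertices cancel, together with the dependence on parton distributions, rapidities and collider energy. These relations exhaust the linear identities of this kind, and they characterise the $1/k^2$ form of the Lipatov vertex. For the cosine ratios proposed earlier, we have given an exact LL representation and their closed form at large rapidity distance.

The sum rules are exact consequences of Eq. (4), and two kinds of QCD corrections lie outside that formula. The first is the next-to-leading correction to the vertex of the jet whose window is used [16]. It is of relative order $\alpha_s$, and we have not evaluated it. As an indication of size, the choice $V=\alpha_s(k^2)/k^2$ in Eq. (22) shifts $\eta$ from 2 by $\beta_0\alpha_s/(2\pi)\approx0.17$, for $\alpha_s=0.14$ and $\beta_0=23/3$. The second consists of terms exponentially suppressed in the rapidity gaps, such as the dependence of the parton momentum fractions on the central jets. Both kinds are also omitted in Refs. [6–10].

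Because the sum rules are blind to the Green function, they test high energy factorisation and the emission vertex, and say nothing about the BFKL intercept. This makes them complementary to the ratios (1). A measurement of $\eta$ as a function of $Y$ would show where the factorised description sets in, and the cosine ratios could then be used in that region to study the evolution. The evaluation of $\eta$ with the next-to-leading vertex and with exact fixed-order matrix elements is the natural next step.
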